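\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\sE{\mathscr{E}}
\def\sF{\mathscr{F}}
\def\sB{\mathscr{B}}
\def\sC{\mathscr{C}}
\def\bP{\mathbb{P}}
\def\MF{\mathrm{MF}}
\def\rb{\mathrm{b}}
\def\rp{\mathrm{p}}

\begin{document}

\title[Domination and killing]{A short proof of the equivalence between domination and killing for (non-symmetric) Dirichlet forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and Ying proved that domination of (non-symmetric) Dirichlet forms is equivalent to killing of the associated Markov processes. We give a short proof of this theorem, including the case where the dominating form is not quasi-regular. It rests on one Cauchy--Schwarz inequality for the difference of two resolvents. From this inequality we derive the sector condition for every killed process, the quasi-regularity of its form, and the description of its state space. Revuz measures, L\'evy systems and the structure theory of multiplicative functionals are not needed. The proof also shows that, when the dominating form is quasi-regular, the dominated form is automatically so, and the process to be killed may be prescribed in advance.
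\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On a smooth bounded domain, the heat semigroup with a Robin boundary condition lies between the Dirichlet and Neumann heat semigroups; see Arendt and Warma \cite{AW03}. There is a probabilistic reason: the Robin process is reflecting Brownian motion killed at the boundary. In general, killing a Markov process with semigroup $(T_t)$ produces a semigroup $(T'_t)$ such that
\begin{equation}\label{eq:dom}
 0\le T'_tf\le T_tf\quad m\text{-a.e.},\qquad t>0,\quad 0\le f\in L^2(E,m).
\end{equation}
If both semigroups come from Dirichlet forms, $\sE$ and $\sE'$, we express \eqref{eq:dom} by saying that $\sE$ \emph{dominates} $\sE'$, and write $\sE'\preceq\sE$.

Ouhabaz \cite{O96} characterized \eqref{eq:dom} in terms of forms; see also \cite{MVV05}. Meyer \cite{M62} showed that a \emph{pointwise} inequality between transition functions is produced by a multiplicative functional. The two viewpoints were connected by Silverstein \cite[\S21]{S74} for symmetric forms, and by Ying \cite{Y96a,Y96b} when the domain of $\sE'$ is dense in that of $\sE$. The full equivalence is the principal result of Li and Ying \cite[Corollary~3.16, Theorems~4.4 and~5.1]{LY24}. It says that a killed process whose state space has full measure has a quasi-regular dominated form, and that every quasi-regular dominated form arises by killing, first at the exit from a finely open set $G$ and then inside $G$. If $\sE$ is not quasi-regular, the state space has to be enlarged beforehand.

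The proof in \cite{LY24} that a killed process has a Dirichlet form splits the killing into three stages and computes the form at each stage. It relies on the Feynman--Kac formula of \cite{Y96a}, hence on bivariate Revuz measures and the structure theorem for multiplicative functionals, and it obtains quasi-regularity from tightness and a theorem of Fitzsimmons \cite{F01}. The converse factors the domination through an intermediate form. One factor is treated by Stollmann's theorem on closed ideals \cite{S93}, and the other by Meyer's theorem, after the process has been modified on exceptional sets.

The purpose of this article is to prove the same equivalence directly. Three observations make this possible.
\begin{itemize}
\item The elementary inequality \eqref{eq:key} shows that every strongly continuous positive resolvent lying below that of a Dirichlet form satisfies the sector condition. So the form of a killed process need not be computed.
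\item The same inequality gives a quantitative ideal property. With it, a single truncation yields both the set $G$ and the quasi-regularity of $\sE'$.
\item To construct the multiplicative functional, it suffices to set the smaller resolvent equal to zero on an $m$-null set and to regularize it. This is done in one step, and the larger process is left unchanged.
\end{itemize}
The equivalence is stated in Theorems~\ref{THM:kill}, \ref{THM:main} and~\ref{THM:gen}. The proofs use only the textbook facts listed in Appendix~\ref{APP}. The two substantial ones, the existence of an associated process and Meyer's pointwise theorem, are also inputs to \cite{LY24}. The Revuz measure formula for the killed form and its applications to sandwiched forms, which are further results of \cite{LY24}, are neither used nor reproved here.

Several ingredients have earlier sources. The computation behind \eqref{eq:key} is a variant of the usual one for approximating forms \cite[\S1.4]{FOT11}. An estimate close to Lemma~\ref{LM:key}\,(2) appears in the proofs of \cite[Lemma~2.2]{S20} and \cite[Lemma~2.1]{LY24}, and Gl\"uck \cite{G22} proved the related fact that analyticity of positive semigroups is inherited under domination. Theorem~\ref{THM:G}\,(1) is a case of Stollmann's theorem. The regularization in Lemma~\ref{LM:reg} is classical \cite[III.4.9]{BG68}. Testing on countably many functions and enlarging a null set inductively follows \cite[Theorem~4.2]{LY24}. The embedding in \S\ref{SEC:gen} is a concrete form of the Gelfand representation used in \cite{S74,CMR94} and \cite[Theorem~6.6.5]{CF12}. We prove each of these in the form needed.

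We end with notation. Throughout, $E$ is a metrizable Lusin space, $m$ is a $\sigma$-finite measure with full support, and $(\cdot,\cdot)$ is the inner product of $L^2:=L^2(E,m)$. The Borel and universally measurable sets (or functions) are denoted by $\sB$ and $\sB^*$. The prefixes $\rp$ and $\rb$ mean non-negative and bounded. Dirichlet forms $(\sE,\sF)$ are those of \cite[I.4.5]{MR92}, so both the resolvent $(R_\alpha)$ and its adjoint are sub-Markovian. We put $\sE(u):=\sE(u,u)$ and $\sE_\alpha:=\sE+\alpha(\cdot,\cdot)$, and give $\sF$ the norm $\sE_1(u)^{1/2}$. By the Laplace transform and the exponential formula, $\sE'\preceq\sE$ holds if and only if $R'_\alpha f\le R_\alpha f$ for all $\alpha>0$ and $f\in\rp L^2$. We fix a Borel function $\varphi\in L^2$ with $0<\varphi\le1$.

\section{Analytic structure of domination}

Let $(\sE,\sF)$ be a Dirichlet form on $L^2$ with resolvent $(R_\alpha)$. The following lemma is the basis of the whole argument.

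\begin{lemma}\label{LM:key}
Let $(R'_\alpha)$ be a strongly continuous contraction resolvent on $L^2$ such that $0\le R'_\alpha f\le R_\alpha f$ for $\alpha>0$ and $f\in\rp L^2$. Then it is the resolvent of a Dirichlet form $(\sE',\sF')$, and the following hold:
\begin{itemize}
\item[(1)] $\sF'\subset\sF$ and $\sE(u)\le3\sE'(u)$ for $u\in\sF'$. Moreover, $\sE(u,v)\le\sE'(u,v)$ for $u,v\in\rp\sF'$.
\item[(2)] If $u\in\sF$, $v\in\sF'$ and $|u|\le|v|$, then $u\in\sF'$ and $\sE'(u)\le\sE(u)+2\sE'(v)$.
\end{itemize}
\end{lemma}

\begin{proof}
For $\beta>0$ and $u,v\in L^2$, put $\sE^\beta(u,v):=\beta(u-\beta R_\beta u,v)$ and define $\sE'^\beta$ likewise from $R'_\beta$. The difference
\[
 D^\beta(u,v):=\sE'^\beta(u,v)-\sE^\beta(u,v)=\beta^2\big((R_\beta-R'_\beta)u,v\big)
\]
is non-negative for $u,v\ge0$. We claim that
\begin{equation}\label{eq:key}
 |D^\beta(u,v)|\le D^\beta(|u|,|v|)\le2\,\sE'^\beta(u)^{1/2}\,\sE'^\beta(v)^{1/2}.
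\end{equation}
The first inequality is clear. For the second, by continuity we may take $u=\sum u_i1_{A_i}$ and $v=\sum v_i1_{A_i}$, with finitely many disjoint sets $A_i$ of finite measure. Set
\[
 s_{ij}:=\beta^2(R'_\beta1_{A_i},1_{A_j})\ge0,\qquad d_{ij}:=D^\beta(1_{A_i},1_{A_j})\ge0.
\]
Since $\beta R_\beta$ and its adjoint are sub-Markovian, the $i$-th row and the $i$-th column of the matrix $(s_{ij}+d_{ij})$ each have sum at most $\beta m(A_i)$. Hence
\[
 2\sE'^\beta(u)\ge\sum_{i,j}(s_{ij}+d_{ij})(u_i^2+u_j^2)-2\sum_{i,j}s_{ij}u_iu_j
 \ge\sum_{i,j}d_{ij}(u_i^2+u_j^2),
\]
and similarly for $v$. Now \eqref{eq:key} follows from
\[
 \sum_{i,j}d_{ij}|u_i||v_j|\le\Big(\sum_{i,j}d_{ij}u_i^2\Big)^{1/2}\Big(\sum_{i,j}d_{ij}v_j^2\Big)^{1/2}.
\]
In particular, $\sE^\beta(u)\le3\sE'^\beta(u)$.

Let $L'$ be the generator of $(R'_\alpha)$, and put $\sE'(u,v):=(-L'u,v)$ for $u,v\in D(L')$. Then $\sE'^\beta(u,v)=(-\beta R'_\beta L'u,v)$ is bounded in $\beta$ and tends to $\sE'(u,v)$ as $\beta\to\infty$. By (A1), $D(L')\subset\sF$ and $\sE(u)\le3\sE'(u)$ on $D(L')$. If $K$ is a sector constant of $\sE_1$, letting $\beta\to\infty$ in \eqref{eq:key} gives
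\[
 |\sE'_1(u,v)|\le|\sE_1(u,v)|+2\sE'(u)^{1/2}\sE'(v)^{1/2}
 \le(3K+2)\,\sE'_1(u)^{1/2}\sE'_1(v)^{1/2}.
\]
This is the sector condition. The operators $\alpha R'_\alpha$ and their adjoints are sub-Markovian, because they are positive and lie below $\alpha R_\alpha$ and its adjoint. By (A2), $(R'_\alpha)$ is the resolvent of a Dirichlet form $(\sE',\sF')$.

Now apply (A1) to both forms. Assertion (1) follows from $\sE^\beta(u)\le3\sE'^\beta(u)$ and the positivity of $D^\beta$. Assertion (2) follows from
\[
 \sE'^\beta(u)\le\sE^\beta(u)+D^\beta(|v|,|v|)\le\sE^\beta(u)+2\sE'^\beta(v).\qedhere
\]
\end{proof}

A subspace $\sF'\subset\sF$ is an \emph{order ideal} if $u\in\sF$, $v\in\sF'$ and $|u|\le|v|$ imply $u\in\sF'$. We shall also use the easy half of Ouhabaz's criterion.

\begin{lemma}\label{LM:O}
Let $(\sE',\sF')$ be a Dirichlet form such that $\sF'$ is an order ideal in $\sF$ and $\sE(u,v)\le\sE'(u,v)$ for $u,v\in\rp\sF'$. Then $\sE'\preceq\sE$.
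\end{lemma}

\begin{proof}
Let $f\in\rp L^2$ and $w:=R'_\alpha f-R_\alpha f$. Since $0\le w^+\le R'_\alpha f$, we have $w^+\in\sF'$. As $\sE(w^-,w^+)\le0$,
\[
 \sE_\alpha(w^+)\le\sE_\alpha(w,w^+)\le\sE'_\alpha(R'_\alpha f,w^+)-\sE_\alpha(R_\alpha f,w^+)=0.\qedhere
\]
\end{proof}

For $\sE'\preceq\sE$, let $\tilde\sF$ be the closure of $\sF'$ in $\sF$, and let $\tilde\sE$ be the restriction of $\sE$ to $\tilde\sF$. This is the intermediate form of \cite[Theorem~2.4]{LY24}. If $\sE$ is quasi-regular and $G\subset E$, let $\sE^G$ be the restriction of $\sE$ to
\[
 \sF^G:=\{u\in\sF:\tilde u=0\ \ \sE\text{-q.e. on }E\setminus G\},
\]
where $\tilde u$ is a quasi-continuous version of $u$. By (A4) and (A5), $\sF^G$ is a closed order ideal in $\sF$. So $\sE^G$ is a Dirichlet form on $L^2$ as soon as $\sF^G$ is dense in $L^2$.

\begin{theorem}\label{THM:G}
Assume that $\sE$ is quasi-regular and $\sE'\preceq\sE$. Let $h$ be a Borel $\sE$-quasi-continuous version of $R'_1\varphi$, and put $G:=\{h>0\}$. Then:
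\begin{itemize}
\item[(1)] $(\tilde\sE,\tilde\sF)=(\sE^G,\sF^G)$.
\item[(2)] Every $\sE$-nest is an $\sE'$-nest, and $E\setminus G$ is $\sE'$-polar, hence $m$-null.
\item[(3)] $\sE'$ is quasi-regular.
\end{itemize}
\end{theorem}

\begin{proof}
If $|f|\le c\varphi$ for a constant $c$, then $|R'_1f|\le ch$, so $R'_1f\in\sF^G$. Such functions $f$ are dense in $L^2$, so the functions $R'_1f$ are dense in $\sF'$. By Lemma~\ref{LM:key}\,(1), $\sF'\subset\sF^G$.

Let $\{F_n\}$ be any $\sE$-nest. Choose an $\sE$-nest of compact sets $K_n\subset F_n$ on each of which $h$ is continuous, and put
\[
 C_n:=K_n\cap\{h\ge1/n\},\qquad \mathscr D:=\bigcup_n\sF'_{C_n}.
\]
We show that $\mathscr D$ is dense both in $\sF^G$ and in $\sF'$, each with its own norm. This proves (1). It also shows that $\{C_n\}$ is an $\sE'$-nest, which proves (2) because $C_n\subset F_n\cap G$.

Both spaces are lattices, so it suffices to approximate a non-negative $u\in\sF^G$. Choose an $\sE$-nest of compact sets $L_k\subset K_k$ such that $\tilde u$ is continuous on $L_k$ and vanishes on $L_k\setminus G$. Take $u_k\in\sF_{L_k}$ with $u_k\to u$ in $\sF$, and put
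\[
 w_k:=(u-1/k)^+\wedge u_k^+.
\]
Then $0\le w_k\le u$, $w_k\to u$ in $L^2$, and $\sE(w_k)\le\sE(u)+\sE(u_k)$ is bounded. The function $w_k$ vanishes a.e.\ outside the compact set $L_k\cap\{\tilde u\ge1/k\}\subset G$. On this set $\tilde u$ is bounded and $h$ is bounded away from zero. Hence the set lies in some $C_n$, and $w_k\le c_kh$ for some constant $c_k$. Lemma~\ref{LM:key}\,(2) gives $w_k\in\mathscr D$, so $u$ lies in the closure of $\mathscr D$ in $\sF$ by (A3). If $u\in\sF'$, the same lemma gives $\sE'(w_k)\le\sE(w_k)+2\sE'(u)$, so $u$ also lies in the closure of $\mathscr D$ in $\sF'$.

It remains to prove (3). The $\sE'$-nest $\{C_n\}$ consists of compact sets. By (2), $\sE$-polar sets are $\sE'$-polar and $\sE$-quasi-continuous functions are $\sE'$-quasi-continuous. In particular, every element of $\sF'$ has an $\sE'$-quasi-continuous version. Finally, take quasi-continuous $f_k\in\sF$ separating the points outside an $\sE$-polar set $N$. The functions $f_k^\pm\wedge nh$, $k,n\ge1$, belong to $\sF'$ by Lemma~\ref{LM:key}\,(2), and they separate the points of $G\setminus N$.
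\end{proof}

\section{Killing implies domination}\label{SEC:kill}

In this section and the next, $(\sE,\sF)$ is quasi-regular, and $X=(X_t,\theta_t,\bP_x)$ is \emph{any} Borel right process properly associated with it, realized on its canonical path space. Its lifetime is $\zeta$ and its resolvent is $(U_\alpha)$. As in \cite{LY24}, finely open sets are understood to be nearly Borel.

\subsection{Multiplicative functionals}

A \emph{multiplicative functional} of $X$ is an adapted, right continuous, decreasing process $M$ with values in $[0,1]$ such that $M_{t+s}=M_t\cdot M_s\circ\theta_t$ and $M_t=0$ for $t\ge\zeta$. Put $E_M:=\{x:\bP_x(M_0=1)=1\}$. We write $M\in\MF(X)$ if $E_M$ is finely open, and $M\in\MF_+(X)$ if $E_M$ is the whole state space. For $M\in\MF(X)$, the \emph{subprocess} $X^M$ is the right process on $E_M$ obtained by killing $X$ with conditional survival probability $M_t$. Its transition function and resolvent are
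\[
 Q_tf(x):=\bP_x\big(f(X_t)M_t\big),\qquad V^M_\alpha f(x):=\int_0^\infty e^{-\alpha t}Q_tf(x)\,dt.
\]
Both vanish for $x\notin E_M$. For a finely open set $G$, put $\tau_G:=\inf\{t\ge0:X_t\notin G\}$. Then $1_{[0,\tau_G)}\in\MF(X)$, and the corresponding subprocess is the \emph{part process} $X^G$, with state space $G$. By (A7), every $M\in\MF(X)$ satisfies
\begin{equation}\label{eq:exit}
 M\le1_{[0,\tau_{E_M})}\quad\text{a.s.}
\end{equation}

\subsection{Resolvents of kernels}

Fix a countable algebra of sets generating $\sB$, and let $\sC$ consist of the functions $\varphi1_A$ with $A$ in this algebra. For two sub-Markovian resolvents of kernels and a point $x$, the monotone class theorem and continuity in $\alpha$ give
\begin{equation}\label{eq:test}
\begin{gathered}
 V_\alpha f(x)\le W_\alpha f(x)\ \text{ for all }f\in\sC\text{ and rational }\alpha>0\\
 \Longrightarrow\quad V_\alpha(x,\cdot)\le W_\alpha(x,\cdot)\ \text{ for all }\alpha>0.
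\end{gathered}
\end{equation}
A resolvent of kernels $(V_\alpha)$ on $(E,\sB^*)$ is \emph{subordinate} to $(U_\alpha)$ if $V_\alpha(x,\cdot)\le U_\alpha(x,\cdot)$ for all $x$ and $\alpha$. It is \emph{exactly subordinate} if, in addition, $U_\alpha f-V_\alpha f$ is $\alpha$-excessive for all $\alpha>0$ and $f\in\rb\rp\sB^*$. The next lemma serves both directions of the equivalence.

\begin{lemma}\label{LM:reg}
Let $(V_\alpha)$ be subordinate to $(U_\alpha)$, and suppose that $S\in\sB^*$ satisfies
\[
 m(E\setminus S)=0,\qquad V_\alpha1_{E\setminus S}\equiv0,\qquad \lim_{\beta\to\infty}\beta V_\beta1=1\ \text{ on }S.
\]
\begin{itemize}
\item[(1)] $(V_\alpha)$ induces on $L^2$ the resolvent $(R'_\alpha)$ of a Dirichlet form $\sE'\preceq\sE$.
\item[(2)] The pointwise limits $\bar V_\alpha f:=\lim_{\beta\to\infty}\beta U_\beta V_\alpha f$, $f\in\rb\sB^*$, exist and define an exactly subordinate resolvent, and $\bar V_\alpha f=V_\alpha f$ on $S$.
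\item[(3)] For $f\in\rb\sB\cap L^2$, $\bar V_\alpha f$ is an $\sE$-quasi-continuous version of $R'_\alpha f$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $U_\beta-V_\beta$ is a positive kernel,
\begin{equation}\label{eq:mass}
 |\beta U_\beta g-\beta V_\beta g|\le(1-\beta V_\beta1)\sup|g|,\qquad g\in\rb\sB^*.
\end{equation}

(1) By subordination, $(V_\alpha)$ respects $m$-classes and induces a contraction resolvent on $L^2$. For Borel $f\in L^2$ with $0\le f\le1$,
\[
 0\le\beta U_\beta f-\beta V_\beta f\le(\beta U_\beta f)\wedge(1-\beta V_\beta1)
 \le|\beta U_\beta f-f|+f\wedge(1-\beta V_\beta1).
\]
The right side tends to $0$ in $L^2$. Hence the induced resolvent is strongly continuous, and Lemma~\ref{LM:key} applies.

(2) Let $f\in\rb\rp\sB^*$ and $w:=U_\alpha f-V_\alpha f\ge0$. The resolvent equations give
\begin{align*}
 \beta U_{\alpha+\beta}w&=U_\alpha f-U_{\alpha+\beta}f-\beta U_{\alpha+\beta}V_\alpha f\\
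 &\le U_\alpha f-V_{\alpha+\beta}f-\beta V_{\alpha+\beta}V_\alpha f=w.
\end{align*}
Thus $w$ is $\alpha$-supermedian, and $\beta U_\beta w$ converges to its $\alpha$-excessive regularization $\hat w$. Since $\beta U_\beta U_\alpha f\to U_\alpha f$, the limit $\bar V_\alpha f=U_\alpha f-\hat w$ exists. The map $\bar V_\alpha$ is linear, positive and bounded above by $U_\alpha$, so it is a kernel. Since $\beta V_\beta V_\alpha f\to V_\alpha f$, \eqref{eq:mass} with $g=V_\alpha f$ shows that $\bar V_\alpha f=V_\alpha f$ on $S$. As $V_\alpha1_{E\setminus S}\equiv0$, we may therefore write the resolvent equation as
\[
 V_\alpha f-V_\gamma f=(\gamma-\alpha)V_\alpha\bar V_\gamma f.
\]
Applying $\beta U_\beta$ and letting $\beta\to\infty$ gives the resolvent equation for $(\bar V_\alpha)$.

(3) We have $R'_\alpha f\in\sF$ by Lemma~\ref{LM:key}\,(1). The functions $nU_nV_\alpha f$ are $\sE$-quasi-continuous by (A6). They converge to $R'_\alpha f$ in $\sF$ by (A1), and to $\bar V_\alpha f$ pointwise. Now apply (A4).
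\end{proof}

\subsection{The form of a subprocess}

We can now prove the first half of the equivalence.

\begin{theorem}\label{THM:kill}
Let $M\in\MF(X)$ with $m(E\setminus E_M)=0$. Then $X^M$ is properly associated with a quasi-regular Dirichlet form $\sE^M\preceq\sE$ on $L^2$, and $E\setminus E_M$ is $\sE^M$-polar.
\end{theorem}

\begin{proof}
By \eqref{eq:exit} and the right continuity of $M$, Lemma~\ref{LM:reg} applies to $V=V^M$ and $S=E_M$. It gives a Dirichlet form $\sE^M\preceq\sE$, which is quasi-regular by Theorem~\ref{THM:G}. Let $Y$ be a Borel right process properly associated with $\sE^M$, with transition function $(P^Y_t)$ and resolvent $(W_\alpha)$.

For $f\in\sC$, the functions $\bar V_\alpha f$ and $W_\alpha f$ agree a.e. Both are $\sE^M$-quasi-continuous, the first by Lemma~\ref{LM:reg}\,(3) and Theorem~\ref{THM:G}\,(2). So they agree $\sE^M$-q.e. By \eqref{eq:test}, there is an $\sE^M$-polar set $N$ such that $V^M_\alpha(x,\cdot)=W_\alpha(x,\cdot)$ for all $\alpha>0$ and $x\in E_M\setminus N$. For bounded continuous $f$, both $Q_tf(x)$ and $P^Y_tf(x)$ are right continuous in $t$. Uniqueness of Laplace transforms therefore gives
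\begin{equation}\label{eq:same}
 Q_t(x,\cdot)=P^Y_t(x,\cdot),\qquad t\ge0,\ x\in E_M\setminus N.
\end{equation}
Proper association follows from \eqref{eq:same} once $E\setminus E_M$ is shown to be $\sE^M$-polar.

Since $E_M$ is nearly Borel, it contains a Borel set $A$ such that, $\bP_m$-a.s., $X$ never visits $E_M\setminus A$. Thus $X^M$, started from $m$, a.s.\ never visits $E\setminus A$. By \eqref{eq:same} and $mQ_t\ll m$, the right continuous processes $X^M$ and $Y$, started from $m$, have the same finite-dimensional distributions. They therefore have the same law on the space of right continuous paths, where visiting $E\setminus A$ is a universally measurable event. So $Y$, started from $m$, a.s.\ never visits $E\setminus A$. By (A6), $E\setminus A$ is $\sE^M$-polar, and it contains $E\setminus E_M$.
\end{proof}

\section{Domination implies killing: Quasi-regular case}

The next result contains \cite[Theorem~4.4 and Corollary~4.6]{LY24}. There, $\sE'$ is assumed to be quasi-regular, and $X$ is chosen in the course of the proof.

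\begin{theorem}\label{THM:main}
Let $X$ be a Borel right process properly associated with a quasi-regular Dirichlet form $(\sE,\sF)$, and let $(\sE',\sF')$ be a Dirichlet form with $\sE'\preceq\sE$. Then $\sE'$ and $\tilde\sE$ are quasi-regular, and there exists $M\in\MF(X)$ with the following properties:
\begin{itemize}
\item[(1)] $G:=E_M$ is Borel, finely open and $\sE$-quasi-open, and $m(E\setminus G)=0$.
\item[(2)] $M\in\MF_+(X^G)$, and the subprocess of $X^G$ killed by $M$ is $X^M$. It is properly associated with $(\sE',\sF')$.
\item[(3)] $X^G$ is properly associated with $(\tilde\sE,\tilde\sF)=(\sE^G,\sF^G)$.
\end{itemize}
\end{theorem}

\begin{proof}
\emph{Construction of $M$.} By Theorem~\ref{THM:G}, $\sE'$ is quasi-regular. Let $(W_\alpha)$ be the resolvent of a Borel right process associated with it. By domination and \eqref{eq:test}, there is a Borel $m$-null set $N_0$ outside which $W_\alpha(x,\cdot)\le U_\alpha(x,\cdot)$ for all $\alpha$. The sets $N_{k+1}:=N_k\cup\{W_11_{N_k}>0\}$ are Borel and $m$-null. Put $S:=E\setminus\bigcup_kN_k$. For $x\in S$ we have $W_1(x,E\setminus S)=0$, and hence $W_\alpha(x,E\setminus S)=0$ for all $\alpha$. Consequently
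\[
 V_\alpha f:=1_S\cdot W_\alpha f
\]
defines a resolvent satisfying the hypotheses of Lemma~\ref{LM:reg}, and it induces $(R'_\alpha)$ on $L^2$. By (A8), there is a multiplicative functional $M$ of $X$ with $V^M_\alpha=\bar V_\alpha$.

(1) Put $h:=\bar V_1\varphi=V_1^M\varphi$. Since $\varphi>0$ and $M$ is right continuous, $G=E_M=\{h>0\}$. The function $h=\lim_nnU_nV_1\varphi$ is Borel. It is finely continuous, being a difference of bounded $1$-excessive functions. By Lemma~\ref{LM:reg}\,(3), it is an $\sE$-quasi-continuous version of $R'_1\varphi$. Together with Theorem~\ref{THM:G}, this proves (1), shows that $M\in\MF(X)$, and gives $\tilde\sE=\sE^G$.

(2) By \eqref{eq:exit}, we may replace $M$ with $M1_{[0,\tau_G)}$. The process $X^G$ and its shifts agree with those of $X$ before $\tau_G$, and $M$ vanishes from $\tau_G$ on. Hence $M\in\MF_+(X^G)$, and killing $X^G$ by $M$ gives $X^M$. By Theorem~\ref{THM:kill}, $X^M$ is properly associated with $\sE^M$. This form has resolvent $(R'_\alpha)$, so it equals $\sE'$.

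(3) The form of a part process is well known \cite[Theorem~5.10]{F01}, but it can also be read off from what we have proved. By Theorem~\ref{THM:kill}, $X^G$ is properly associated with a quasi-regular form $(\sE^\circ,\sF^\circ)$ dominated by $\sE$, and there is an $\sE^\circ$-nest $\{F_n\}$ contained in $G$. It suffices to show that $\sE^\circ$ and $\sE^G$ dominate each other.

An element of $\sF^\circ_{F_n}$ vanishes a.e.\ on the open set $E\setminus F_n$, so it belongs to $\sF^G$ by (A5). By density, $\sF^\circ\subset\sF^G$. Lemma~\ref{LM:key} now shows that the pair $\sE^\circ,\sE^G$ satisfies the hypotheses of Lemma~\ref{LM:O}. Thus $\sE^\circ\preceq\sE^G$.

Lemma~\ref{LM:O} also gives $\sE^G\preceq\sE$. Applying the construction above to $\sE^G$, we obtain $M'\in\MF(X)$ with $\sE^{M'}=\sE^G$ and $E_{M'}=\{h'>0\}$ for a Borel $\sE$-quasi-continuous $h'\in\sF^G$. The set $E_{M'}\setminus G$ is therefore $\sE$-polar, so $\tau_{E_{M'}}\le\tau_G$, $\bP_m$-a.s. By \eqref{eq:exit}, $M'\le1_{[0,\tau_G)}$, $\bP_m$-a.s. Thus $\sE^G\preceq\sE^\circ$.
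\end{proof}

\section{Domination implies killing: General case}\label{SEC:gen}

We finally drop the quasi-regularity of $\sE$ and recover \cite[Theorem~5.1]{LY24}. Image forms and quasi-homeomorphisms are recalled in Appendix~\ref{APP}.

\begin{theorem}\label{THM:gen}
Let $\sE'\preceq\sE$ be Dirichlet forms on $L^2$, with $\sE'$ quasi-regular. There exist a locally compact separable metric space $\widehat E$ and a measurable map $j:E\to\widehat E$ such that, with $\widehat m:=m\circ j^{-1}$, the following hold:
\begin{itemize}
\item[(1)] $j^*:L^2(\widehat E,\widehat m)\to L^2$ is unitary, and $\widehat\sE:=j\sE$ is regular.
\item[(2)] $j$ is a quasi-homeomorphism from $\sE'$ to $j\sE'$ and from $\tilde\sE$ to $j\tilde\sE$.
\item[(3)] $j\sE'$ and $j\tilde\sE$ are quasi-regular. There are a Hunt process $\widehat X$ properly associated with $\widehat\sE$, a finely open and quasi-open Borel set $\widehat G$ with $\widehat m(\widehat E\setminus\widehat G)=0$, and $\widehat M\in\MF(\widehat X)\cap\MF_+(\widehat X^{\widehat G})$, such that $\widehat X^{\widehat G}$ is properly associated with $j\tilde\sE=\widehat\sE^{\widehat G}$, and its subprocess killed by $\widehat M$ is properly associated with $j\sE'$.
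\end{itemize}
\end{theorem}

\begin{proof}
Let $h$ be a Borel $\sE'$-quasi-continuous version of $R'_1\varphi$ with $0\le h\le1$. Theorem~\ref{THM:G}, applied to $\sE'\preceq\sE'$, shows that $h>0$, $\sE'$-q.e. For $u\in\rb\sF$, Lemma~\ref{LM:key}\,(2) gives $uh\in\sF'$. Hence $u=(uh)/h$ has an $\sE'$-quasi-continuous version.

The space $\sF$ is separable, because $L^2$ is separable and $R_1:L^2\to\sF$ is continuous with dense range. We can therefore choose $\sE'$-quasi-continuous functions $u_1=h,u_2,\dots$ in $\sF$, with values in $[-1,1]$, whose span is dense in $\sF$. We include among them the functions $f_k/(1+|f_k|)$, where the quasi-continuous $f_k\in\sF'$ separate points outside an $\sE'$-polar set. Take an $\sE'$-nest of compact sets $K_n$ on which all $u_k$ are continuous, such that on $E_0:=\bigcup_nK_n$ the $u_k$ separate points and $h>0$. Replacing $K_n$ with the support of $1_{K_n}\cdot m$ does not change $\sF'_{K_n}$. So we may assume that non-empty relatively open subsets of $K_n$ have positive measure. Define
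\[
 j(x):=(u_k(x))_{k\ge1}\in[-1,1]^{\mathbb N}\quad(x\in E_0),\qquad
 \widehat E:=\overline{j(E_0)}\setminus\{0\}.
\]
The space $\widehat E$ is locally compact, separable and metrizable, and it contains $j(E_0)$ because $h>0$ on $E_0$. On the null set $E\setminus E_0$, let $j$ take a fixed value in $\widehat E$.

(1) The open sets $\{y:|y_k|>1/n\}$ cover $\widehat E$ and have finite $\widehat m$-measure, so $\widehat m$ is Radon. It has full support, since the preimage of a non-empty open set contains a non-empty relatively open subset of some $K_n$. The range of the isometry $j^*$ contains every $u_k$, so $j^*$ is unitary. The polynomials in the coordinates without constant term belong to $C_0(\widehat E)$, and to $j\sF$ because $\rb\sF$ is an algebra. They are dense in $j\sF$ by the choice of the $u_k$, and in $C_0(\widehat E)$ by the Stone--Weierstrass theorem. For such a polynomial $p$, the functions $p-((-\varepsilon)\vee p\wedge\varepsilon)$ lie in $j\sF\cap C_c(\widehat E)$. As $\varepsilon\downarrow0$, they converge to $p$ uniformly and, by (A3), weakly in $j\sF$. Hence $\widehat\sE$ is regular.

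(2) The map $j$ is continuous and injective on the compact set $K_n$, so it is a homeomorphism onto $j(K_n)$. Since $(j^*)^{-1}$ maps $\sF'_{K_n}$ into $(j\sF')_{j(K_n)}$, the sets $j(K_n)$ form a $j\sE'$-nest. Since $\sF'$ is continuously and densely embedded in $\tilde\sF$, the sequences $\{K_n\}$ and $\{j(K_n)\}$ are also nests for $\tilde\sE$ and $j\tilde\sE$, respectively.

(3) The map $j^*$ is an order isomorphism. Thus $j\sE'\preceq\widehat\sE$, and $j\tilde\sF$ is the closure of $j\sF'$ in $j\sF$. Apply Theorem~\ref{THM:main} to $j\sE'$ and a Hunt process properly associated with $\widehat\sE$, which exists by (A6).
\end{proof}

\appendix

\section{Standard facts on Dirichlet forms and right processes}\label{APP}

\subsection{Dirichlet forms}

Let $(\sE,\sF)$ be a Dirichlet form with resolvent $(R_\alpha)$.

\begin{itemize}
\item[(A1)] A function $u\in L^2$ belongs to $\sF$ if and only if $\sup_\beta\beta(u-\beta R_\beta u,u)<\infty$. For $u,v\in\sF$, we have $\beta(u-\beta R_\beta u,v)\to\sE(u,v)$, and $\beta R_\beta u\to u$ in $\sF$, as $\beta\to\infty$. In particular, $R_1(L^2)$ is dense in $\sF$. See \cite[I.2.13]{MR92}.

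\item[(A2)] Let $L$ generate a strongly continuous contraction resolvent. If the form $a(u,v):=(u-Lu,v)$ satisfies $|a(u,v)|\le Ka(u,u)^{1/2}a(v,v)^{1/2}$ on $D(L)$ for some $K$, then the resolvent is that of a coercive closed form. This is a Dirichlet form if the resolvent and its adjoint are sub-Markovian. See \cite[I.2.15, I.4.4]{MR92}.

\item[(A3)] A sequence that is bounded in $\sF$ and converges in $L^2$ converges weakly in $\sF$. Its limit thus lies in the closure of any linear subspace containing the sequence. Normal contractions map $\sF$ to itself and do not increase $\sE(u)$. For $u,v\in\sF$, we have $\sE(u\wedge v)\le\sE(u)+\sE(v)$ and $\sE(u^-,u^+)\le0$. The space $\rb\sF$ is an algebra and is dense in $\sF$. See \cite[I.2.12 and I, \S4]{MR92}.
\end{itemize}

\subsection{Quasi-notions}

For a closed set $F$, put $\sF_F:=\{u\in\sF:u=0\text{ a.e.\ on }E\setminus F\}$. An increasing sequence of closed sets $F_n$ is a \emph{nest} if $\bigcup_n\sF_{F_n}$ is dense in $\sF$. A set is \emph{polar} if it is disjoint from all members of some nest; polar sets are $m$-null, and ``q.e.'' means outside a polar set. A function is \emph{quasi-continuous} if it is finite and continuous on each member of some nest. A set is \emph{quasi-open} if its trace on each member of some nest is relatively open.

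The form is \emph{quasi-regular} if it has a nest of compact sets, a dense set of elements with quasi-continuous versions, and countably many quasi-continuous elements separating the points outside a polar set. It is \emph{regular} if $E$ is locally compact, $m$ is Radon, and $\sF\cap C_c(E)$ is dense in $\sF$ and uniformly dense in $C_c(E)$.

\begin{itemize}
\item[(A4)] The termwise intersection of two nests is a nest, and countable unions of polar sets are polar. Given a polar set and countably many quasi-continuous functions, some nest avoids the set and makes all the functions continuous on each of its members. If quasi-continuous functions converge to $u$ in $\sF$, a subsequence converges q.e.\ to a quasi-continuous version of $u$. See \cite[III, \S\S2--3]{MR92}.

\item[(A5)] If $\sE$ is quasi-regular, every element of $\sF$ has a quasi-continuous version. A quasi-continuous function that is non-negative a.e.\ on an open set is then non-negative q.e.\ on that set. See \cite[IV.3.3]{MR92}.
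\end{itemize}

Let $j:E\to\widehat E$ be measurable, and suppose that $j^*f:=f\circ j$ maps $L^2(\widehat E,m\circ j^{-1})$ onto $L^2$. The \emph{image form} is $j\sE(f,g):=\sE(j^*f,j^*g)$, with domain $j\sF:=(j^*)^{-1}\sF$. The map $j$ is a \emph{quasi-homeomorphism} from $\sE$ to $j\sE$ if it carries the members of some $\sE$-nest homeomorphically onto those of a $j\sE$-nest.

\subsection{Right processes}

A right process is \emph{properly associated} with $\sE$ if, for $t>0$ and $f\in\rp\sB\cap L^2$, its transition function maps $f$ to a quasi-continuous version of $T_tf$. For a process living on a subset of $E$, this function is extended by zero.

\begin{itemize}
\item[(A6)] Every quasi-regular Dirichlet form is properly associated with a Borel right process, and every regular one with a Hunt process; see \cite[IV.3.5 and V, \S2]{MR92}. For such a process, $U_\alpha f$ is a quasi-continuous version of $R_\alpha f$ when $f\in\rb\sB\cap L^2$ \cite[IV.2.8]{MR92}. This extends to $f\in\rb\sB^*\cap L^2$ by enclosing $f$ between two Borel functions that agree a.e. A Borel set is polar if and only if, $\bP_m$-a.s., the process never visits it \cite[IV.5.29]{MR92}.

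\item[(A7)] For $M\in\MF(X)$, almost surely $M_t=0$ for all $t\ge\tau_{E_M}$, and $X^M$ is a right process on $E_M$. See \cite[(57.2), (61.5)]{S88}.

\item[(A8)] (Meyer's theorem.) Every resolvent exactly subordinate to that of a right process $X$ equals $(V^M_\alpha)$ for some multiplicative functional $M$ of $X$. See \cite[(56.14)]{S88}, and \cite[(55.19)]{S88} for a version of $M$ that is multiplicative without exceptional sets.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{AW03} W.~Arendt and M.~Warma, Dirichlet and Neumann boundary conditions: What is in between?, \emph{J. Evol. Equ.} 3 (2003), 119--135.

\bibitem{BG68} R.~M. Blumenthal and R.~K. Getoor, \emph{Markov Processes and Potential Theory}, Academic Press, 1968.

\bibitem{CF12} Z.-Q. Chen and M.~Fukushima, \emph{Symmetric Markov Processes, Time Change, and Boundary Theory}, Princeton University Press, 2012.

\bibitem{CMR94} Z.-Q. Chen, Z.-M. Ma and M.~R\"ockner, Quasi-homeomorphisms of Dirichlet forms, \emph{Nagoya Math. J.} 136 (1994), 1--15.

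\bibitem{F01} P.~J. Fitzsimmons, On the quasi-regularity of semi-Dirichlet forms, \emph{Potential Anal.} 15 (2001), 151--185.

\bibitem{FOT11} M.~Fukushima, Y.~Oshima and M.~Takeda, \emph{Dirichlet Forms and Symmetric Markov Processes}, 2nd ed., de Gruyter, 2011.

\bibitem{G22} J.~Gl\"uck, Analyticity of positive semigroups is inherited under domination, arXiv:2204.13964.

\bibitem{LY24} L.~Li and J.~Ying, On domination for (non-symmetric) Dirichlet forms, arXiv:2412.08886.

\bibitem{MR92} Z.-M. Ma and M.~R\"ockner, \emph{Introduction to the Theory of (Non-Symmetric) Dirichlet Forms}, Springer, 1992.

\bibitem{MVV05} A.~Manavi, H.~Vogt and J.~Voigt, Domination of semigroups associated with sectorial forms, \emph{J. Operator Theory} 54 (2005), 9--25.

\bibitem{M62} P.-A. Meyer, Fonctionnelles multiplicatives et additives de Markov, \emph{Ann. Inst. Fourier} 12 (1962), 125--230.

\bibitem{O96} E.~M. Ouhabaz, Invariance of closed convex sets and domination criteria for semigroups, \emph{Potential Anal.} 5 (1996), 611--625.

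\bibitem{S20} M.~Schmidt, A note on reflected Dirichlet forms, \emph{Potential Anal.} 52 (2020), 245--279.

\bibitem{S88} M.~Sharpe, \emph{General Theory of Markov Processes}, Academic Press, 1988.

\bibitem{S74} M.~L. Silverstein, \emph{Symmetric Markov Processes}, Lecture Notes in Math. 426, Springer, 1974.

\bibitem{S93} P.~Stollmann, Closed ideals in Dirichlet spaces, \emph{Potential Anal.} 2 (1993), 263--268.

\bibitem{Y96a} J.~Ying, Bivariate Revuz measures and the Feynman--Kac formula, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 32 (1996), 251--287.

\bibitem{Y96b} J.~Ying, Killing and subordination, \emph{Proc. Amer. Math. Soc.} 124 (1996), 2215--2222.

\end{thebibliography}

\end{document}
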